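\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Characterizations of the Kummer and Wishart distributions]{Characterizations of the Kummer and Wishart distributions on symmetric cones without densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

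\begin{document}

\begin{abstract}
For independent, positive and non-degenerate $X$ and $Y$, independence of $U=Y/(1+X)$ and $V=X(1+U)$ forces $X$ to be Kummer and $Y$ to be gamma distributed. This theorem of Piliszek and Weso{\l}owski needs no regularity assumptions. The transformation has two matrix versions. For the first one the characterization has been known only for positive continuous densities. For the second one, due to Vallois, it was posed as an open question.

We prove both characterizations, on every symmetric cone, with no assumptions on densities, moments or invariance. For positive definite $X$ and $Y$ we require only that the support of $Y$ contains two points whose difference is positive definite, which in dimension one means that $Y$ is not constant. The solutions are exactly the Kummer and Wishart laws on Jordan subalgebras. Singular matrices are also allowed, and then all positive shape parameters of the Gindikin set appear. The main step is to deduce the existence of smooth densities from independence, by rescaling the laws at the vertex of the cone.
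\end{abstract}

\maketitle

\section{Introduction}
In 2016 Hamza and Vallois, \cite{HV16}, considered a Kummer variable $X\sim\mathcal K(a,b-a,c)$ and a gamma variable $Y\sim\mathcal G(b,c)$, where $a,b,c>0$. Their densities on $(0,\infty)$ are
$$
f_X(x)\propto x^{a-1}(1+x)^{-b}e^{-cx}\qquad\mbox{and}\qquad f_Y(y)\propto y^{b-1}e^{-cy}.
$$
They showed that if $X$ and $Y$ are independent, then so are
\begin{equation}\label{hv}
U=\tfrac{Y}{1+X}\qquad\mbox{and}\qquad V=X(1+U).
\end{equation}
Piliszek and Weso{\l}owski proved the converse, first under regularity conditions on densities, \cite{PW16}, and then for arbitrary positive non-degenerate $X$ and $Y$, \cite{PW18}. The latter theorem was extended in \cite{KW25} to a two-parameter family of transformations of $(0,\infty)^2$. A unified treatment of such univariate problems, for positive continuous densities, was recently given in \cite{G26}.

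For positive definite real matrices two versions of \eqref{hv} are known. Below $e$ is the identity matrix.
\begin{itemize}
\item Ko{\l}odziejek and Piliszek in \cite{KP20} took
$$
U=(e+X)^{-1/2}Y(e+X)^{-1/2},\qquad V=(e+U)^{1/2}X(e+U)^{1/2}.
$$
They characterized the matrix Kummer and Wishart laws with a scalar scale parameter, assuming that $X$ and $Y$ have continuous and strictly positive densities.
\item Vallois, as reported in Section 6 of \cite{KP20}, proposed
$$
U=S^{1/2}(e+X)^{-1}S^{1/2}-e,\qquad V=X+Y-U,\qquad\mbox{where } S=e+X+Y,
$$
for which any scale parameter is allowed. The converse was left there as an open question. (The arXiv version of \cite{KP20} prints $S$ in place of $S^{1/2}$. The square root is needed to recover \eqref{hv}.)
\end{itemize}
Densities are also assumed in the matrix characterizations of Matsumoto--Yor type, see \cite{LW00}, \cite{Ko17}, \cite{Ko18} and, most recently, \cite{LPW26}. The Lukacs--Olkin--Rubin theorem, \cite{OR62}, \cite{CL96}, avoids densities, but it assumes an invariance property instead.

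In this paper we treat both transformations, on the closure $\Om$ of an arbitrary symmetric cone $\Omega$, and no density is assumed. We call a set $S\subset\Om$ \emph{full} if some finite sum of its elements lies in $\Omega$. For matrices this means that the elements of $S$ have no common null vector. We call $S$ \emph{ascending} if $(S-y_0)\cap\Om$ is full for some $y_0\in S$. This holds, for instance, if $y_1-y_0\in\Omega$ for some $y_0,y_1\in S$. A random variable is called full or ascending if its support is. On the half-line these two conditions say that the variable is not identically zero and that it is not constant, respectively.

The main result is Th.~\ref{main}. For independent $X$ and $Y$, with $X$ full and $Y$ ascending, it says that $U$ and $V$ are independent if and only if $X$ is Kummer and $Y$ is Wishart, with matching parameters, on a Jordan subalgebra. In rank one this gives the main theorem of \cite{PW18}. In higher rank it removes the density assumption from \cite{KP20} and answers the question asked there (Cor.~\ref{cor1}). It also covers singular laws (Cor.~\ref{cor2}). We do not classify the solutions in which $Y$ is not ascending; see Section~\ref{assump}.

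The proof in \cite{PW18} uses a change of measure and recurrences for the moments of $Y$ and $(1+X)^{-1}$. We proceed differently. We show that the supports contain $0$, and we use the independence on the event that $X$ is small. This gives an identity which behaves like an elliptic equation for the law of $Y$ and forces a smooth density. The idea of sending one variable to $0$ was used in \cite{KP20}, at the level of the functional equation for densities. We also borrow tangent measures in the sense of Preiss, \cite{P87}, the nearest point argument of Bony, \cite{B69}, and the classical parametrix method of elliptic regularity.

\section{The Hamza and Vallois property on symmetric cones}

\subsection{Kummer and Wishart distributions}
The facts recalled in this subsection are standard, see \cite{FK94}. Let $\V$ be a Euclidean Jordan algebra with product $\circ$, unit $e$, inner product $\ip xy=\tr(x\circ y)$ and open cone $\Omega$. We write $x\le y$ if $y-x\in\Om$. Let $L(x)y=x\circ y$ and $P(x)=2L(x)^2-L(x^2)$. These operators are self-adjoint, and they are positive definite for $x\in\Omega$. Moreover, $P(\exp z)=\exp 2L(z)$ and $(P(a)x)^{-1}=P(a^{-1})x^{-1}$. The basic example is the algebra of real symmetric matrices, where $x\circ y=(xy+yx)/2$ and $P(a)x=axa$.

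For an idempotent $c$, the eigenspaces of $L(c)$ are denoted by $\V(c,1)$, $\V(c,\frac12)$ and $\V(c,0)$. Then $\V_c=\V(c,1)\oplus\V(c,0)$ is a subalgebra and $\V_c\circ\V(c,\frac12)\subset\V(c,\frac12)$. The idempotent $c$ is central if and only if $\V_c=\V$.

Let $G$ be the group generated by $P(\Omega)$. It is the identity component of the linear automorphism group of $\Omega$. The stabilizer $K$ of $e$ in $G$ is compact and consists of orthogonal Jordan automorphisms, and $G=P(\Omega)K$.

The algebra $\V$ is a direct sum of simple ideals $\V_1,\dots,\V_m$, with ranks $r_i$ and Peirce constants $d_i$. The group $G$ has finitely many orbits in $\Om$, described by the ranks of the $m$ components. Each orbit is a connected submanifold, stable under dilations, with tangent space $y\circ\V$ at $y$. We call an orbit \emph{spanning} if all the $m$ ranks are positive. Such an orbit spans $\V$, and its closure contains all non-negative multiples of primitive idempotents.

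For $\ba\in\R^m$ and $x\in\Omega$ let $\Delta^{\ba}(x)=\prod_i(\det x_i)^{a_i}$, where $x_i$ is the component of $x$ in $\V_i$. A non-zero Radon measure $\tau$ on an orbit is \emph{of type} $\ba$ if
$$
\tau(gQ)=\Delta^{\ba}(ge)\,\tau(Q)\qquad\mbox{for all $g\in G$ and all Borel sets $Q$}.
$$
Such a measure is $K$-invariant and has a smooth positive density in every chart of the orbit. Gindikin's theorem (\cite{FK94}, Ch.~VII) says that $\Delta^{-\ba}$ is the Laplace transform on $\Omega$ of a positive measure $R_{\ba}$ if and only if
$$
a_i\in\left\{0,\tfrac{d_i}2,\dots,(r_i-1)\tfrac{d_i}2\right\}\cup\left((r_i-1)\tfrac{d_i}2,\infty\right),\qquad i=1,\dots,m.
$$
The Riesz measure $R_{\ba}$ is of type $\ba$ and is carried by one orbit. On this orbit the $i$th rank is $j$ if $a_i=jd_i/2$ with $j<r_i$, and it is $r_i$ otherwise. Let $\Lambda(\V)$ be the set of such vectors $\ba$ with all $a_i>0$. For $\ba,\bb\in\Lambda(\V)$ and $\sigma\in\Omega$ the Kummer and Wishart distributions are
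\begin{align*}
\mathcal K_{\V}(\ba,\bb-\ba,\sigma)(dx)&\propto\Delta^{-\bb}(e+x)\,e^{-\ip\sigma x}R_{\ba}(dx),\\
\mathcal W_{\V}(\bb,\sigma)(dy)&\propto e^{-\ip\sigma y}R_{\bb}(dy).
\end{align*}

\subsection{The two transformations}
For $e+x\in\Omega$ put
$$
g_x=P\big((e+x)^{1/2}\big)=\exp L(\log(e+x)),\qquad \hat x=e-(e+x)^{-1}=g_x^{-1}x.
$$
Note that
\begin{equation}\label{hat}
x/(1+\tr x)\le\hat x\le x,\qquad x\in\Om.
\end{equation}
On the open set $\mathcal D=\{(x,y):\,e+x\in\Omega,\ e+x+y\in\Omega\}$ define
\begin{align*}
T_1(x,y)&=(u_1,\;g_{u_1}x),\qquad\mbox{where } u_1=g_x^{-1}y,\\
T_2(x,y)&=\big(g_{x+y}(e+x)^{-1}-e,\;\,g_{x+y}\hat x\big).
\end{align*}
These are the two transformations of the Introduction. The components of $T_2(x,y)$ add up to $x+y$. Direct substitution shows that both maps are real-analytic involutions of $\mathcal D$. They are expressed through Jordan operations only. Hence they restrict to every subalgebra containing $e$, act separately on each ideal, and commute with $K$.

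From now on $T$ is either $T_1$ or $T_2$, and $T(x,y)=(u(x,y),v(x,y))$. We put
$$
D_y=L(y)\quad\mbox{if }T=T_1,\qquad\qquad D_y=g_y-I\quad\mbox{if }T=T_2.
$$
In both cases $D_y$ is self-adjoint and $D_ye=y$. For $y\in\Om$ the Peirce decomposition shows that the range of $D_y$ is $y\circ\V$, the tangent space of the orbit of $y$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $T_2(x,y)=k(x,y)T_1(x,y)$, where $k(x,y)\in K$ acts on both components. Moreover,
$$
u(x,y)=\alpha(x,y)y,\qquad v(x,y)=\beta(x,y)x,
$$
with smooth $\alpha,\beta:\mathcal D\to G$ such that $\alpha(x,y)\in Kg_x^{-1}$, $\alpha(x,0)=g_x^{-1}$ and $\beta(0,y)=g_y$. In particular, $T$ is a homeomorphism of $\Om\times\Om$.
\item[(ii)] On $\V$, and on each of its ideals,
\begin{equation}\label{trace}
\tr u(x,y)=\tr y-\ip{\hat x}y,\qquad \tr v(x,y)=\tr x+\ip{\hat x}y.
\end{equation}
\item[(iii)] As $x\to0$, locally uniformly in $y\in\Om$,
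\begin{equation}\label{expand}
\begin{aligned}
T(x,y)&=\big(y-D_yx,\;g_yx\big)+O(|x|^2),\\
T(y,x)&=\big(g_y^{-1}x,\;y+D_yg_y^{-1}x\big)+O(|x|^2).
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g_xg_{u_1}e=e+x+y=g_{x+y}e$, the element $k=g_{x+y}^{-1}g_xg_{u_1}$ lies in $K$. Being orthogonal, it equals $(k^*)^{-1}=g_{x+y}g_x^{-1}g_{u_1}^{-1}$. Therefore $k(e+u_1)=g_{x+y}(e+x)^{-1}$ and $kg_{u_1}x=g_{x+y}\hat x$, that is, $T_2=kT_1$. Take $(\alpha,\beta)=(g_x^{-1},g_{u_1})$ for $T_1$ and $(\alpha,\beta)=(kg_x^{-1},kg_{u_1})$ for $T_2$. As $k=I$ when $x=0$ or $y=0$, we get (i).

By (i) it is enough to check (ii) for $T_1$. There $\tr u=\ip{g_x^{-1}e}y$ and $\tr v=\ip{e+u_1}x=\tr x+\ip{y}{g_x^{-1}x}$.

The first line of \eqref{expand} follows from the definitions. The second follows from the first, because $T$ is an involution.
\end{proof}

\begin{proposition}\label{invariant}
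Let $\tau$ and $\tau'$ be measures of types $\ba$ and $\bb$ on two orbits. Then $T$ maps $\Delta^{-\bb}(e+x)\,\tau(dx)\,\tau'(dy)$ to $\Delta^{-\ba}(e+u)\,\tau'(du)\,\tau(dv)$.
\end{proposition}

\begin{proof}
Denote the first measure by $\pi$. The substitution $y=g_xu$, for fixed $x$, turns it into $\tau(dx)\tau'(du)$. The substitution $v=g_ux$, for fixed $u$, then gives the claim for $T_1$.

Now let $\Psi\ge0$ be a Borel function on $\Om\times\Om$ and let $\overline\Psi$ be its average over the diagonal action of $K$. The measure $\pi$ is $K$-invariant and $T_i$ commutes with $K$, so $\int\Psi\circ T_i\,d\pi=\int\overline\Psi\circ T_i\,d\pi$ for $i=1,2$. By Lemma \ref{basic}(i), $\overline\Psi\circ T_1=\overline\Psi\circ T_2$. Hence $T_1$ and $T_2$ map $\pi$ to the same measure.
\end{proof}

The next result extends the direct properties of \cite{KP20} to all cones and to singular laws.

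\begin{theorem}\label{direct}
Let $\ba,\bb\in\Lambda(\V)$ and $\sigma\in\Omega$, with $\sigma$ central if $T=T_1$. If $(X,Y)\sim\mathcal K_{\V}(\ba,\bb-\ba,\sigma)\otimes\mathcal W_{\V}(\bb,\sigma)$, then
$$
T(X,Y)\sim\mathcal K_{\V}(\bb,\ba-\bb,\sigma)\otimes\mathcal W_{\V}(\ba,\sigma).
$$
\end{theorem}

\begin{proof}
We have $\ip\sigma{u+v}=\ip\sigma{x+y}$. This is clear for $T_2$. For $T_1$ it follows from \eqref{trace}, applied to each simple ideal. It remains to use Prop.~\ref{invariant}.
\end{proof}

\section{Characterizations related to the Hamza and Vallois property}
In Sections \ref{supports} and \ref{densities} we assume that $X$ and $Y$ are independent and $\Om$-valued, that $X$ is full and $Y$ is ascending, and that the components of $(U,V)=T(X,Y)$ are independent. The law of a variable $Z$ is denoted by $\mu_Z$ and its support by $S_Z$. Since $T$ is an involutive homeomorphism,
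\begin{equation}\label{supp}
T(S_X\times S_Y)=S_U\times S_V,\qquad T(S_U\times S_V)=S_X\times S_Y.
\end{equation}

\subsection{Identification of the supports}\label{supports}

\begin{proposition}\label{origin}
We have $0\in S_X=S_V$ and $0\in S_Y=S_U$.
\end{proposition}

\begin{proof}
Let $x\in S_X$ have the smallest trace. Choose $y_0,\dots,y_l\in S_Y$ with $y_j\ge y_0$ and $\sum_j(y_j-y_0)\in\Omega$. Put $s_j=e+x+y_j$ and $(u_j,v_j)=T(x,y_j)$. By \eqref{supp}, the point $u(u_j,v_0)$ lies in $S_X$, and for $j=0$ it equals $x$. By \eqref{trace}, its trace is $\ip{(e+u_j)^{-1}}{v_0}$. We claim that
\begin{equation}\label{drop}
\ip{(e+u_j)^{-1}}{v_0}\le\tr x-\ip{s_0^{-1}-s_j^{-1}}z,
\end{equation}
where $z=g_xv_0$ if $T=T_1$ and $z=v_0$ if $T=T_2$.

For $T_1$ we have $(e+u_j)^{-1}=g_xs_j^{-1}$, so \eqref{drop} is an equality.

For $T_2$ put $\gamma=g_{x+y_j}^{-1}g_{x+y_0}$. Since $s_0\le s_j$, we have $\gamma e\le e$ and $\gamma^*e\le e$. Write $x=\sum_i\lambda_ic_i$ in a Jordan frame. The matrix $p_{ii'}=\ip{c_i}{\gamma c_{i'}}$ is then doubly substochastic. As $t\mapsto t/(1+t)$ is increasing, the rearrangement inequality gives
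$$
\ip x{\gamma\hat x}=\sum_{i,i'}p_{ii'}\lambda_i\tfrac{\lambda_{i'}}{1+\lambda_{i'}}\le\sum_i\tfrac{\lambda_i^2}{1+\lambda_i}=\ip x{\hat x}.
$$
Hence
$$
\ip{(e+u_j)^{-1}}{v_0}=\ip{e+x}{\gamma\hat x}\le\ip{s_j^{-1}}{v_0}+\ip x{\hat x}.
$$
Also $\tr x=\tr\hat x+\ip x{\hat x}=\ip{s_0^{-1}}{v_0}+\ip x{\hat x}$, and \eqref{drop} follows.

By minimality of $\tr x$, Eq.~\eqref{drop} gives $\ip{s_0^{-1}-s_j^{-1}}z\le0$ for every $j$. Now $s_0^{-1}-s_j^{-1}=P(s_0^{-1/2})\hat z_j$, where $z_j=P(s_0^{-1/2})(y_j-y_0)$. So by \eqref{hat} the sum of these differences lies in $\Omega$. Thus $z=0$, and $x=0$ because $z\in Gx$.

Since $T(0,y)=(y,0)$, Eq.~\eqref{supp} gives $0\in S_V$ and $S_Y\subset S_U$, and then $S_U\subset S_Y$. Let $y\in S_Y$ have the smallest trace. For every $x\in S_X$ we have $u(x,y)\in S_Y$, so $\ip{\hat x}y=0$ by \eqref{trace}. As $S_X$ is full, \eqref{hat} yields $y=0$. Finally, $T(x,0)=(0,x)$ gives $S_X=S_V$.
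\end{proof}

Put $A=S_X=S_V$ and $B=S_Y=S_U$. Both sets are full and contain $0$, so both are ascending. Our assumptions are therefore symmetric under the exchange of $(X,Y,A,B)$ with $(U,V,B,A)$. This is what ``by symmetry'' means below. For $x\in A$ and $y\in B$ we have
$$
u(y,x),\ v(x,y)\in A\qquad\mbox{and}\qquad u(x,y),\ v(y,x)\in B.
$$

The subalgebra generated by $e$, $A$ and $B$ is a Euclidean Jordan algebra, and our assumptions hold in it. \emph{For the rest of Sections \ref{supports} and \ref{densities} we replace $\V$ by this subalgebra.}

For a closed set $S$ and $x\in S$, let $\Tan(S,x)$ be the set of limits of $(x_n-x)/\eps_n$, where $x_n\in S$ and $\eps_n\downarrow0$. Put $A_0=\Tan(A,0)$ and $B_0=\Tan(B,0)$. From \eqref{expand} we get
\begin{equation}\label{cones}
g_yA_0=A_0\quad(y\in B),\qquad\qquad g_xB_0=B_0\quad(x\in A).
\end{equation}

\begin{proposition}\label{span}
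Each of the cones $A_0$ and $B_0$ spans $\V$.
\end{proposition}

\begin{proof}
We begin with an observation, which we call \emph{shrinking}. Take a finite set $\cF\subset B$ with $\sum_{y\in\cF}\hat y\in\Omega$. By \eqref{trace} there is $\delta>0$ such that for every $x\in A$ some $y\in\cF$ satisfies $\tr u(y,x)\le(1-\delta)\tr x$. Iterating, we obtain from $x$ a sequence in $A\cap Gx$ which tends to $0$.

Let $E_A$ and $E_B$ be the spans of $A_0$ and $B_0$. Let $F_A$ and $F_B$ be the spans of $\log(e+A)$ and $\log(e+B)$. Then $E_A\subset F_A$ and $E_B\subset F_B$. A subspace invariant under $g_y^{\pm1}$ is invariant under $\log g_y=L(\log(e+y))$. So \eqref{cones} gives
\begin{equation}\label{prod}
F_B\circ E_A\subset E_A,\qquad F_A\circ E_B\subset E_B.
\end{equation}
Among finite sums of elements of $A_0$ choose one, $w$, of maximal rank. Let $c$ be the sum of its spectral idempotents corresponding to non-zero eigenvalues. Then $E_A\subset\V(c,1)$, and $L(w)$ is injective on $\V(c,\frac12)$.

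\emph{Step 1: $c$ is central.} If $z\in F_B$, then $z\circ w\in\V(c,1)$ by \eqref{prod}. So the component of $z$ in $\V(c,\frac12)$ vanishes. Hence $B\subset\V_c$. Now let $x\in A$.

If $T=T_1$, then $\spn B$ is invariant under $g_x^{-1}$, and so under $L(z)$ for $z=\log(e+x)$. This span contains some $w'\in\Omega\cap\V_c$. As $z\circ w'\in\V_c$ and $L(w')$ is injective, we get $z\in\V_c$. Thus $x\in\V_c$.

If $T=T_2$, then $x-u(y,x)=v(y,x)-y\in\spn B$ for all $y\in B$. Shrinking gives $x\in\spn B\subset\V_c$.

In both cases $A\cup B\subset\V_c$, so $\V_c=\V$.

\emph{Step 2: $c=e$.} Suppose that $q=e-c\ne0$. We write $cz$ and $qz$ for the components of $z$ in the two ideals.

First we show that $qB\subset B$. Fix $y\in B$ and $M>0$, and let $z\in B$ minimize
$$
\Psi(z)=\tr(cz)+M|q(z-y)|.
$$
For $w_1\in A_0$, Eq.~\eqref{expand} shows that $-D_zw_1\in\Tan(B,z)$. This vector lies in $c\V$ and has trace $-\ip z{w_1}$. By minimality, $\ip z{w_1}=0$ for all $w_1\in A_0$. So $\ip zw=0$, that is, $cz=0$. Then $\Psi(z)\le\Psi(y)$ gives $|z-qy|\le\tr y/M$. Letting $M\to\infty$ we get $qy\in B$.

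Since $B$ is full, there is a finite set $\cF'\subset qB$ whose sum dominates a positive multiple of $q$. By \eqref{hat} and \eqref{trace} there are constants $\delta',C>0$ with the following property. For each $x\in A$ with $\tr x\le1$ there is $y\in\cF'$ such that $x'=v(x,y)\in A$ satisfies
$$
cx'=cx,\qquad(1+\delta')\tr(qx)\le\tr(qx')\le C\tr(qx).
$$
By fullness of $A$ and shrinking, there are points $x\in A$ with $qx\ne0$ and with arbitrarily small trace $t$. Starting from such a point, repeat the step $x\mapsto x'$ until $\tr(qx)\ge\tr(cx)$ for the first time. The final point is non-zero, its trace is at most $(1+C)t$, and at least half of this trace comes from $q\V$. Normalizing and letting $t\to0$, we obtain an element of $A_0$ outside $c\V$. This is a contradiction.

\emph{Step 3.} We have shown that $w\in E_A\cap\Omega$. By symmetry $E_B$ also meets $\Omega$. Multiplication by an element of $\Omega$ is injective, so \eqref{prod} gives
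$$
\dim F_B\le\dim E_A\le\dim F_A\le\dim E_B\le\dim F_B.
$$
Hence $E_A=F_A$ and $E_B=F_B$, and these spaces have the same dimension. By \eqref{prod} again, $w\circ E_B\subset E_A\cap E_B$. Therefore $E_A=E_B$, and this space is a subalgebra. It contains $w\in\Omega$, and so it contains $e$. It contains $\log(e+A)$ and $\log(e+B)$, and so it contains $A$ and $B$. Thus it equals $\V$.
\end{proof}

\begin{proposition}\label{orbits}
Let $\cO$ and $\cO'$ be orbits such that $\Prob(X\in\cO)>0$ and $\Prob(Y\in\cO')>0$. Then both are spanning. Conditionally on $\{X\in\cO,\,Y\in\cO'\}$, the variables $X$ and $Y$ are independent, and so are $U$ and $V$. The conditional laws of $X$ and $V$ have support $\overline{\cO}$, and those of $Y$ and $U$ have support $\overline{\cO'}$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(i), $\{X\in\cO\}=\{V\in\cO\}$ and $\{Y\in\cO'\}=\{U\in\cO'\}$. So conditioning on either event, or on both, preserves the two independences.

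Suppose that the $i$th component vanishes on $\cO$. Then $U_i=Y_i$ on the event $\{X\in\cO\}$. This event is independent of $Y$ and also of $U$, so $U_i$ and $Y_i$ have the same law. By \eqref{trace}, $\ip{\hat X_i}{Y_i}=0$ a.s., which contradicts fullness of $A$ and $B$. Hence $\cO$ is spanning.

Condition on $\{X\in\cO\}$ only. This does not change the laws of $Y$ and $U$. Since $0\in B$, Eq.~\eqref{supp} shows that the conditional laws of $X$ and $V$ have the same support $A'\subset A$. It also shows that $u(y,x),v(x,y)\in A'$ for $x\in A'$ and $y\in B$. By \eqref{expand} and \eqref{cones},
$$
\pm D_xw\in\Tan(A'\cap\cO,x),\qquad x\in A'\cap\cO,\quad w\in B_0.
$$
By Prop.~\ref{span} these vectors span the tangent space of $\cO$ at $x$.

Suppose that $A'\cap\cO\neq\cO$. As $\cO$ is connected, in some chart there is a point $p\notin A'$ which has a nearest point $x\in A'$. Every tangent vector of $A'\cap\cO$ at $x$ has non-positive scalar product with $p-x$. So $p-x$ is orthogonal to all the vectors $D_xw$, $w\in B_0$, which is impossible. Hence $A'=\overline{\cO}$. The statements about $\cO'$ follow by symmetry.
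\end{proof}

\subsection{Existence and form of the densities}\label{densities}
Fix $\cO$ and $\cO'$ as in Prop.~\ref{orbits}. In this subsection $\mu_X,\mu_V$ denote the conditional laws on $\cO$, and $\mu_Y,\mu_U$ the conditional laws on $\cO'$.

\begin{theorem}\label{smooth}
There exist $\ba,\bb\in\R^m$, measures $\tau$ on $\cO$ and $\tau'$ on $\cO'$ of types $\ba$ and $\bb$, and $C^\infty$ functions $f>0$ on $\cO$ and $h>0$ on $\cO'$ such that
\begin{equation}\label{form}
\begin{aligned}
\mu_V&=f\tau,&\qquad\mu_X&\propto\Delta^{-\bb}(e+\cdot)\,f\tau,\\
\mu_Y&=h\tau',&\qquad\mu_U&\propto\Delta^{-\ba}(e+\cdot)\,h\tau'.
\end{aligned}
\end{equation}
Moreover, for some $\kappa>0$,
\begin{equation}\label{fe}
f(x)h(y)=\kappa\,h(u(x,y))\,f(v(x,y)),\qquad x\in\cO,\ y\in\cO'.
\end{equation}
\end{theorem}

\begin{proof}
For $Z\in\{X,V\}$ and $\eps>0$ define a measure on $\cO$ by $\mu_Z^\eps(Q)=\mu_Z(\eps Q)$. It is positive on non-empty open sets.

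\emph{Step 1: comparison of small sets.} We show that for compact $Q\subset\cO$, non-empty open $N\subset\cO$ and $Z,Z'\in\{X,V\}$,
\begin{equation}\label{harnack}
\mu_Z^\eps(Q)=O\big(\mu_{Z'}^\eps(N)\big)\qquad\mbox{as }\eps\to0.
\end{equation}
For $w,w'\in\cO$ write $(w,Z)\to(w',Z')$ if for every neighbourhood $N'$ of $w'$ there is a neighbourhood $N_1$ of $w$ such that $\mu_Z^\eps(N_1)=O(\mu_{Z'}^\eps(N'))$. This relation is transitive.

Let $y\in\overline{\cO'}$ and let $N'$ be a neighbourhood of $g_yw$. By Lemma \ref{basic}(i) there are neighbourhoods $N_1$ of $w$ and $N_2$ of $y$ such that $v(\eps N_1\times N_2)\subset\eps N'$ for small $\eps$. Then
$$
\mu_X^\eps(N_1)\,\mu_Y(N_2)\le\mu_V^\eps(N'),\qquad\mbox{and}\qquad\mu_Y(N_2)>0.
$$
Thus $(w,X)\to(g_yw,V)$. In the same way, $X=\alpha(U,V)V$ gives $(w,V)\to(g_y^{-1}w,X)$. The case $y=0$ allows us to change the label freely.

The operators $g_y$, $y\in\overline{\cO'}$, generate the group $G$. Indeed, they include $\exp tL(c)$ for $t\ge0$ and every primitive idempotent $c$, and every $P(a)$, $a\in\Omega$, is a product of such operators and their inverses. Hence $(w,Z)\to(w',Z')$ always holds. A finite covering of $Q$ gives \eqref{harnack}.

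\emph{Step 2: tangent measures.} Fix $\phi\in C_c^\infty(\cO)$, $\phi\ge0$, which is positive at the points of some basis of $\V$ contained in $\cO$. Put $m_\eps=\int\phi\,d\mu_X^\eps$. By \eqref{harnack}, every sequence $\eps\to0$ has a subsequence along which $\mu_X^\eps/m_\eps$ and $\mu_V^\eps/m_\eps$ converge vaguely on $\cO$. The limits, $\tau_0$ and $\tau$, are Radon measures with full support, and $\int\phi\,d\tau_0=1$.

Let $\phi_1\in C_c(\cO)$ and $\psi\in C_c(\cO')$. We compute the expectation of $\phi_1(X/\eps)\psi(U)$ from each of the two independences:
\begin{multline}\label{two}
\iint\phi_1(w)\,\psi(u(\eps w,y))\,\mu_X^\eps(dw)\,\mu_Y(dy)\\
=\iint\phi_1(\alpha(z,\eps w)w)\,\psi(z)\,\mu_V^\eps(dw)\,\mu_U(dz).
\end{multline}
Since $\alpha(z,\cdot)\in Kg_z^{-1}$, the last integrand vanishes for $w$ outside a compact subset of $\cO$ which does not depend on $\eps$. Dividing by $m_\eps$ and passing to the limit we get
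$$
\Big(\int\phi_1\,d\tau_0\Big)\,\mu_Y(dz)=\Big(\int\phi_1(g_z^{-1}w)\,\tau(dw)\Big)\,\mu_U(dz).
$$
Taking $\phi_1=\phi$ we see that $\mu_Y=\rho\,\mu_U$, where $\rho(z)=\int\phi(g_z^{-1}w)\tau(dw)$ is positive and continuous on $\overline{\cO'}$. In particular, $\rho$ does not depend on the subsequence. For general $\phi_1$ we obtain, by continuity in $z$,
$$
\tau(g_zQ)=\rho(z)\,\tau_0(Q)=\tfrac{\rho(z)}{\rho(0)}\,\tau(Q),\qquad z\in\overline{\cO'}.
$$
These $g_z$ generate $G$. Hence $\tau(gQ)=\chi(g)\tau(Q)$ for a continuous character $\chi:G\to(0,\infty)$. It is trivial on the compact group $K$. The function $z\mapsto\log\chi(\exp L(z))$ is linear and $K$-invariant, so it equals $\sum_ia_i\tr z_i$ for some $\ba\in\R^m$. Thus $\chi(g)=\Delta^{\ba}(ge)$. This means that $\tau$ is of type $\ba$, and that
\begin{equation}\label{rho}
\mu_Y=\rho\,\mu_U,\qquad\rho(z)=\rho(0)\,\Delta^{\ba}(e+z).
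\end{equation}

\emph{Step 3: smoothness.} Let $\nu_\eps=\phi\,\mu_X^\eps/m_\eps$, a probability measure, and let
$$
\rho_\eps(z)=\frac1{m_\eps\rho(z)}\int\phi(\alpha(z,\eps w)w)\,\mu_V^\eps(dw).
$$
By \eqref{harnack}, each derivative of $\rho_\eps$ is bounded on compact subsets of $\cO'$, uniformly in small $\eps$. By Step 2, $\rho_\eps\to1$ locally uniformly. Eq.~\eqref{two} with $\phi_1=\phi$ becomes
\begin{equation}\label{ell}
\int\psi\,\rho_\eps\,d\mu_Y=\iint\psi(u(\eps w,y))\,\nu_\eps(dw)\,\mu_Y(dy).
\end{equation}

We now work in a chart of $\cO'$, identified with an open subset of $\R^n$. For $y$ in a compact subset of the chart, $w\in\operatorname{supp}\phi$ and small $\eps$, write
$$
u(\eps w,y)=y-\eps\,\zeta(\eps,w,y).
$$
The function $\zeta$ is smooth up to $\eps=0$, and $\zeta(0,w,y)$ is the vector $D_yw$ in these coordinates. If $\psi$ is supported in a fixed compact subset of the chart, then by Lemma \ref{basic}(i) and (iii) only points $y$ within $O(\eps)$ of that set contribute to \eqref{ell}.

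For large $\xi\in\R^n$ put $\eps=1/|\xi|$, $\omega=\xi/|\xi|$ and
$$
p_\xi(y)=\rho_\eps(y)-\int e^{-i\omega\cdot\zeta(\eps,w,y)}\,\nu_\eps(dw).
$$
On compact sets each derivative of $p_\xi$ is bounded uniformly in $\xi$.

We claim that on compact sets $\operatorname{Re}p_\xi$ is bounded below by a positive constant for large $|\xi|$. Otherwise, passing to a subsequence, we would find a point $y$, a unit vector $\omega$ and a limit $\tau_0$ as in Step 2 such that
$$
\int\big(1-\cos(\omega\cdot D_yw)\big)\,\phi(w)\,\tau_0(dw)=0.
$$
Then $\omega\cdot D_yw\in2\pi\Z$ whenever $\phi(w)>0$. Replacing $w$ by $tw$ with $t$ near $1$ shows that $\omega\cdot D_yw=0$ for such $w$. By the choice of $\phi$ this holds for all $w\in\V$. But $D_y\V$ is the whole tangent space, so the claim is proved.

Call a family of functions $(\eta_\xi)$, indexed by large $\xi$, \emph{bounded} if the supports lie in one compact subset of the chart and the derivatives of each order are bounded uniformly in $\xi$. If $(\eta_\xi)$ is bounded, then so is $\psi_\xi=\eta_\xi/p_\xi$. Eq.~\eqref{ell} with $\psi(y)=e^{i\xi\cdot y}\psi_\xi(y)$ gives
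$$
\int e^{i\xi\cdot y}\eta_\xi(y)\,\mu_Y(dy)=\frac1{|\xi|}\int e^{i\xi\cdot y}\,\widetilde\eta_\xi(y)\,\mu_Y(dy),
$$
where
$$
\widetilde\eta_\xi(y)=\int\frac{\psi_\xi(y-\eps\zeta)-\psi_\xi(y)}{\eps}\,e^{-i\omega\cdot\zeta}\,\nu_\eps(dw).
$$
The family $(\widetilde\eta_\xi)$ is again bounded, so the identity can be iterated. Starting from a fixed test function $\eta$, we find that the Fourier transform of $\eta\mu_Y$ is $O(|\xi|^{-j})$ for every $j$. Hence $\mu_Y$ has a $C^\infty$ density on $\cO'$.

By symmetry, Steps 1--3 also give a measure $\tau'$ of some type $\bb$ on $\cO'$, the relation $\mu_V\propto\Delta^{\bb}(e+\cdot)\mu_X$, and a smooth density for $\mu_V$. Together with \eqref{rho} this proves \eqref{form} with smooth $f,h\ge0$. Prop.~\ref{invariant} then gives \eqref{fe} almost everywhere, and so everywhere.

\emph{Step 4: positivity.} The sets $\{f>0\}$ and $\{h>0\}$ are dense in their orbits. Suppose that $f(x_0)=0$. For $x$ near $x_0$, the map $y\mapsto u(x,y)$ is an orbit-preserving diffeomorphism on a fixed neighbourhood $N$ of $0$ in $\V$. So $h(u(x,y))>0$ for a dense set of $y\in N\cap\cO'$. By \eqref{fe} and continuity, $f(x)=0$ implies $f(v(x,y))=0$ for all $y\in N\cap\cO'$.

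Take a basis $(w_j)$ of $\V$ contained in $\cO'$. Let $\Gamma(t)\in\cO$ be the result of applying the maps $v(\cdot,t_jw_j)$ to $x_0$, one after another. Then $f(\Gamma(t))=0$ when all $t_j$ are small and positive. By \eqref{expand}, $\partial_j\Gamma(0)=D_{x_0}g_{x_0}^{-1}w_j$, so $\Gamma$ is a submersion near $0$. Thus $f$ vanishes on a non-empty open set, a contradiction. By symmetry $h>0$.
\end{proof}

\begin{proposition}\label{solve}
There is $\sigma\in\V$ such that $f(x)\propto e^{-\ip\sigma x}$ and $h(y)\propto e^{-\ip\sigma y}$. If $T=T_1$, then $\sigma$ is central.
\end{proposition}

\begin{proof}
With $F=\log f$ and $H=\log h$, Eq.~\eqref{fe} reads
\begin{equation}\label{logfe}
F(v(x,y))-F(x)=H(y)-H(u(x,y))-\log\kappa.
\end{equation}

We first describe $F$ near $0$. Fix $y\in\cO'$. Replace $y$ by $ty$ in \eqref{logfe} and differentiate at $t=1$. With $v=v(x,y)$ we get
\begin{equation}\label{diff}
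dF_v(Mv)=\Theta,
\end{equation}
where
$$
M=\partial_t\beta(x,ty)\big|_{t=1}\,\beta(x,y)^{-1},\qquad
\Theta=\partial_t\big[H(ty)-H(u(x,ty))\big]_{t=1}.
$$
Here $M$ takes values in the Lie algebra of $G$. Both $M$ and $\Theta$ are smooth functions of $x$ in a whole neighbourhood of $0$ in $\V$. At $x=0$ we have $M=L(\hat y)$ and $\Theta=0$. The map $x\mapsto v(x,y)$ is an orbit-preserving diffeomorphism near $0$. So we may regard $M$ and $\Theta$ as smooth functions of $v$, and \eqref{diff} holds for all small $v\in\cO$. For $v=\eps w$ it becomes
$$
dF_{\eps w}\big(M(\eps w)w\big)=\Theta(\eps w)/\eps,
$$
and the right-hand side is smooth up to $\eps=0$.

Apply this to points $y_j\in\cO'$ such that the $\hat y_j$ form a basis of $\V$. The vectors $\hat y_j\circ w$ span the tangent space of $\cO$ at $w$. Solving the resulting linear system, we see that $(\eps,w)\mapsto dF_{\eps w}$ extends smoothly to $[0,\infty)\times\cO$. The function $F(\eps w)$ has $\eps$-derivative $dF_{\eps w}(w)$, so it extends smoothly too. Its differential in $w$ is $\eps\,dF_{\eps w}$, so it is constant at $\eps=0$. Therefore, locally uniformly in $w\in\cO$,
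$$
F(\eps w)=F_0+\eps\,\Phi(w)+O(\eps^2),
$$
where $F_0$ is a constant and $\Phi$ is smooth and homogeneous of degree one.

Now put $x=\eps w$ in \eqref{logfe} and use \eqref{expand}. We get $\kappa=1$ and
\begin{equation}\label{first}
\Phi(g_yw)-\Phi(w)=dH_y(D_yw),\qquad w\in\cO,\ y\in\cO'.
\end{equation}
Let $\mathcal L$ be the finite-dimensional space of restrictions of linear forms to $\cO$. As a function of $w$, the right-hand side of \eqref{first} lies in $\mathcal L$. Replace $y$ by $ty$, divide by $t$ and let $t\to0$. It follows that $w\mapsto d\Phi_w(y\circ w)$ lies in $\mathcal L$ for all $y\in\cO'$, and by linearity for all $y\in\V$. Taking $y=e$ and using homogeneity we get $\Phi\in\mathcal L$, say $\Phi(w)=-\ip\sigma w$.

Let $H_0=H+\ip\sigma\cdot$. Since $\cO$ spans $\V$, Eq.~\eqref{first} becomes
\begin{equation}\label{last}
d(H_0)_y(D_yw)=\ip\sigma{(D_y+I-g_y)w},\qquad w\in\V,\ y\in\cO'.
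\end{equation}
If $T=T_2$, the right-hand side vanishes, so $H_0$ is constant.

If $T=T_1$, the choice $w=e$ shows that $H_0$ is homogeneous of degree zero. Hence the left-hand side of \eqref{last} does not change when $y$ is replaced by $ty$, while the right-hand side tends to $0$ as $t\to0$. So both sides vanish. Thus $H_0$ is constant and $(L(y)+I-g_y)\sigma=0$ for $y\in\overline{\cO'}$. Take for $y$ a primitive idempotent $c$. The operator $L(c)+I-g_c$ is zero on $\V_c$ and equals $\frac32-\sqrt2\neq0$ on $\V(c,\frac12)$. So $\sigma\in\V_c$, that is, $L(\sigma)$ commutes with $L(c)$. Primitive idempotents span $\V$, so $\sigma$ is central.

By symmetry $F$ is also affine, and its linear part must be $\Phi$.
\end{proof}

\subsection{Characterization through independence}
We return to an arbitrary Euclidean Jordan algebra $\V$. For a subalgebra $\W$, the distributions $\mathcal K_{\W}$ and $\mathcal W_{\W}$ are defined through the trace and the determinants of $\W$ itself.

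\begin{theorem}\label{main}
Let $X$ and $Y$ be independent $\Om$-valued random variables, with $X$ full and $Y$ ascending. Let $(U,V)=T(X,Y)$, where $T=T_1$ or $T=T_2$. Then $U$ and $V$ are independent if and only if
$$
X\sim\mathcal K_{\W}(\ba,\bb-\ba,\sigma)\qquad\mbox{and}\qquad Y\sim\mathcal W_{\W}(\bb,\sigma)
$$
for some Jordan subalgebra $\W\subset\V$ containing $e$, some $\ba,\bb\in\Lambda(\W)$ and some $\sigma\in\Omega\cap\W$, where $\sigma$ is central in $\W$ if $T=T_1$. In this case $U\sim\mathcal K_{\W}(\bb,\ba-\bb,\sigma)$ and $V\sim\mathcal W_{\W}(\ba,\sigma)$.
\end{theorem}

\begin{proof}
Sufficiency and the last statement follow from Th.~\ref{direct}, applied in $\W$.

For necessity, let $\W$ be the subalgebra generated by $e$, $S_X$ and $S_Y$, and work in $\W$. Fix orbits $\cO$ and $\cO'$ as in Prop.~\ref{orbits}. By Th.~\ref{smooth} and Prop.~\ref{solve}, the conditional laws are given by \eqref{form}, with $f$ and $h$ proportional to $e^{-\ip\sigma\cdot}$. In particular, the Laplace transform $\ell$ of $\tau$ satisfies
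$$
\ell(\sigma+te)\le\ell(\sigma)<\infty,\qquad t\ge0.
$$
As $\tau$ is of type $\ba$, we have $\ell(\theta)=\ell(e)\Delta^{-\ba}(\theta)$ for $\theta\in\Omega\cap\W$. Taking $\theta=\sigma+te$ with $t$ large shows that $\ell(e)<\infty$. By Gindikin's theorem $\tau\propto R_{\ba}$, and $\ba\in\Lambda(\W)$ because $\cO$ is spanning. If $\sigma$ were not in $\Omega$, then $\Delta^{-\ba}(\sigma+te)$ would tend to infinity as $\sigma+te$ approaches the boundary of $\Omega$. Hence $\sigma\in\Omega$. Similarly, $\tau'\propto R_{\bb}$ with $\bb\in\Lambda(\W)$.

It remains to remove the conditioning. Keep $\cO'$ fixed. The conditional laws of $Y$ and $U$ on $\cO'$ do not depend on $\cO$. By \eqref{rho} they determine $\Delta^{\ba}(e+\cdot)$ on $\overline{\cO'}$, and so they determine $\ba$. In turn $\ba$ determines $\cO$, which is the orbit carrying $R_{\ba}$. Therefore $X$ charges only one orbit. By symmetry the same is true of $Y$.
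\end{proof}

For $\V=\R$ the two transformations coincide with \eqref{hv}, and Th.~\ref{main} contains the main theorem of \cite{PW18}. The next corollary contains the characterization of \cite{KP20} and answers the question about the transformation of Vallois.

\begin{corollary}\label{cor1}
Let $X$ and $Y$ be independent positive definite real $r\times r$ random matrices, and assume that the components of $T(X,Y)$ are independent.
\begin{enumerate}
\item[(i)] If the support of $Y$ contains two matrices with positive definite difference, then $X$ and $Y$ have the laws described in Th.~\ref{main}.
\item[(ii)] If the support of $X$ or of $Y$ has positive Lebesgue measure, then
\begin{align*}
\mu_X(dx)&\propto(\det x)^{a-\frac{r+1}2}\det(e+x)^{-b}\,e^{-\tr(\sigma x)}\,dx,\\
\mu_Y(dy)&\propto(\det y)^{b-\frac{r+1}2}\,e^{-\tr(\sigma y)}\,dy
\end{align*}
on $\Omega$, for some $a,b>\frac{r-1}2$ and $\sigma\in\Omega$. If $T=T_1$, then $\sigma$ is a multiple of $e$.
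\end{enumerate}
\end{corollary}

\begin{proof}
An $\Omega$-valued variable is full, which gives (i).

If $S_Y$ has positive measure, then $S_Y-S_Y$ is a neighbourhood of $0$ by the Steinhaus theorem, so $Y$ is ascending. A proper subalgebra has measure zero, so $\W=\V$. Finally, $R_a$ is carried by $\Omega$ only if $a>\frac{r-1}2$, and then its density is proportional to $(\det x)^{a-\frac{r+1}2}$.

Suppose now that $S_X$ has positive measure, and fix $y\in S_Y$. The Jacobian of $x\mapsto v(x,y)$ is analytic on $\Omega-e$ and non-zero at $0$, so it vanishes only on a null set. By \eqref{supp}, $S_V$ has positive measure. We apply the previous case to $(U,V)$, and then Th.~\ref{direct}.
\end{proof}

\begin{corollary}\label{cor2}
Let $\V$ be simple, of rank $r$ and Peirce constant $d$. Let $X$ and $Y$ be independent and $\Om$-valued, neither of them concentrated on a proper linear subspace, and let $0\in S_Y$. Then the components of $T(X,Y)$ are independent if and only if $X\sim\mathcal K_{\V}(a,b-a,\sigma)$ and $Y\sim\mathcal W_{\V}(b,\sigma)$, where
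$$
a,b\in\left\{\tfrac d2,\dots,(r-1)\tfrac d2\right\}\cup\left((r-1)\tfrac d2,\infty\right)
$$
and $\sigma\in\Omega$, with $\sigma$ a multiple of $e$ if $T=T_1$.
\end{corollary}

\begin{proof}
A subset of $\Om$ which spans $\V$ is full, and a full set containing $0$ is ascending. So Th.~\ref{main} applies, and $\W=\V$.
\end{proof}

\subsection{Remark on the assumptions}\label{assump}
Every law in the conclusion of Th.~\ref{main} is full and ascending, so the assumptions exclude none of these laws. Neither assumption can be simply dropped. If $X=0$, then $U$ and $V$ are independent for any $Y$. If $(X_1,Y_1)$ is a univariate Kummer--gamma pair as in \eqref{hv}, then
$$
X=\operatorname{diag}(1,X_1),\qquad Y=\operatorname{diag}(1,Y_1)
$$
are positive definite and non-constant, and $U$ and $V$ are independent. These laws are not of the form given in Th.~\ref{main}.

For $\Omega$-valued variables, the solutions that we leave unclassified have thin supports. Indeed, if $Y$ is not ascending, then every difference $te+z$ of two points of $S_Y$, with $\tr z=0$, satisfies $|t|\le|z|$. So $S_Y$ lies in a Lipschitz hypersurface. In the last example $Y$ even lies in an affine hyperplane. We do not know whether, in rank at least two, the assumptions of Th.~\ref{main} can be replaced by the condition that neither $X$ nor $Y$ is concentrated on an affine hyperplane. Only the proof that $0\in S_X$, in Prop.~\ref{origin}, would have to be changed.

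\end{document}
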